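# Complex periodic windows of every period and of power-law size in Chua's circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the piecewise-linear Chua's circuit has a complex periodic window, or shrimp, of every period $P\ge2$ in the plane of its two resistors. This holds for every Chua diode and an open set of capacitances and inductances. The windows of high period have width of order $P^{-3}$ and length of order one. The exponential loss of size, regarded as the obstacle to observing such windows, is therefore not a general law. A sequence of the same kind accompanies every window that is close enough to the standard shrimp. The proofs use no computer.

---

Dissipative systems commonly alternate between chaos and stable oscillation as their parameters are varied. When two parameters are available, many regions of stable oscillation share one shape, a body with four thin legs. They are called *shrimps* [1], *swallows* [2] or *complex periodic windows* (CPWs). Their model is the double parabola map $X\mapsto b-(a-X^2)^2$ [2,3], and their skeleton is a pair of curves of superstable orbits [4].

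Maranhão, Baptista, Sartorelli and Caldas [5] observed one CPW, of period 4, by varying two resistors of a Chua's circuit. They listed three characteristics of such a window:

- (i) It comes with infinitely many others, whose sizes fall exponentially with the period $P$.
- (ii) Its two critical curves cross transversally at least twice.
- (iii) Stable orbits of equal period coexist in it.

The exponential law was drawn from the quadratic map [6] and from Shilnikov loops [7]. It led them to conclude that CPWs of higher period were beyond their resolution.

Later experiments resolved many CPWs in electronic circuits [8,9]. Existence proofs are due to Berger [10] for Hénon-like families, and to Gonchenko, Li and Turaev [11] for generic unfoldings of two homoclinic tangencies. Both constructions use long hyperbolic passages, which make the windows exponentially small. We know of no earlier proof that the resistor plane of Chua's circuit contains a CPW.

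Here we prove that it contains CPWs of all periods $P\ge2$, and that their widths fall only as $P^{-3}$. The exponent comes from the slow passage near a saddle-node [12] and is classical for one-parameter locking intervals [13]. Simple, strip-shaped windows near a saddle-node were studied in [14]. Our passage estimate is a uniform variant of those of Lavaurs and of Bedford, Smillie and Ueda [15]. What we add is the construction of whole CPWs of this size, and a reduction of the circuit equations in which every hypothesis can be checked.

To certify a CPW we use a quantitative form of the description in [3,10,11]. Let $F$ be a real-analytic two-parameter family of planar maps, and let $\delta>0$ be small. We say that $F$ has a *$\delta$-CPW of period $P$* if there are analytic parameters $(a,b)$, affine charts $(X,U)$ and $(Y,V)$ depending analytically on them, and a splitting $P=P_1+P_2$ such that

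$$
\begin{aligned}
F^{P_1}:&\quad (Y,V)=(a-X^2,\,0)+\mathcal E_1(X,U,a,b),\\
F^{P_2}:&\quad (X,U)=(b-Y^2,\,0)+\mathcal E_2(Y,V,a,b).
\end{aligned}\tag{1}
$$

The $\mathcal E_i$ must be holomorphic and bounded by $\delta$ when their arguments have modulus less than 5. The square $|X|,|U|<5$ must also be disjoint from the square $|Y|,|V|<5$ and from the intermediate images of both, so that $P$ is the least period.

Given real $|X|,|Y|\le3/2$, the four equations (1) for a cycle can be solved for $(a,b,U,V)$ by contraction. They give

$$a=Y+X^2+O(\delta),\qquad b=X+Y^2+O(\delta),\tag{2}$$

with errors that are $C^1$-small by Cauchy's estimates. The Jacobian matrix of the cycle has trace $4XY+O(\delta)$ and determinant $O(\delta^2)$. The *body* of the CPW is the set of parameters at which one of these cycles is linearly stable. It contains a fixed square centered at $(a,b)=(0,0)$ and lies in $|a|,|b|\le4$.

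A sequence of CPWs has *size $P^{-3}\times1$* if, in a compact part of one analytic chart of the parameter plane, the body of period $P$ contains a $cP^{-3}\times c$ rectangle and lies in a $CP^{-3}\times C$ rectangle. Throughout, $c$ and $C$ denote positive constants independent of $P$.

We shall reach (1) by the usual rescaling. A pair of maps $\xi_2=\sigma_1+A_1\xi_1^2$ and $\xi_1=\sigma_2+A_2\xi_2^2$ becomes $Y=a-X^2$ and $X=b-Y^2$ under

$$
(\xi_1,\sigma_2)=\theta_1(X,b),\quad(\xi_2,\sigma_1)=\theta_2(Y,a),\quad
\theta_1=-(A_1^2A_2)^{-1/3},\quad\theta_2=-A_1\theta_1^2. \tag{3}
$$

The circuit, with coupling resistor $R_1$ and resistance $R_2$ in series with the inductor, obeys

$$
C_1\frac{dv_1}{dt}=\frac{v_2-v_1}{R_1}-i_D(v_1),\quad
C_2\frac{dv_2}{dt}=\frac{v_1-v_2}{R_1}+i,\quad
L\frac{di}{dt}=-v_2-R_2i, \tag{4}
$$

where $i_D(v)=G_bv+\tfrac12(G_a-G_b)(|v+E|-|v-E|)$ and $E>0$. The period of an orbit is its number of upward crossings of the section $v_1=E$.

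**Theorem 1.** *Let $G_a<0$ and $G_b>G_a$, and let $\delta>0$ be small. There is $K_0$ with the following property. Fix any $C_1,C_2,L>0$ satisfying*

$$\frac{C_1}{LG_a^2}=1+K^{-2},\qquad \frac{C_2}{C_1}\ge K^4,\qquad K\ge K_0. \tag{5}$$

*Then the quadrant $R_1,R_2>0$ contains a $\delta$-CPW of (4) of every period $P\ge2$. For large $P$ these windows have size $P^{-3}\times1$. They lie at a distance of order $P^{-2}$ from a saddle-node curve of period-one orbits.*

We begin with the return map. One-dimensional approximations for this circuit go back to [16], and singular limits of trigonometric form are familiar for kicked oscillators [17]. The limit below comes with error bounds in both the state and the resistors.

**Lemma 1.** *Fix $D>0$ and assume (5) with $K_0$ large. There are analytic coordinates $(\Omega,B)$ on an open set of positive resistances, and coordinates $(\phi,y)$ on the section, in which the first return map is*

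$$(\phi,y)\mapsto(\Omega+B\cos\phi,\,0)+O(K^{-1}\ln^2K). \tag{6}$$

*The map extends holomorphically to $|\phi|,|y|,|\Omega|,|\ln B|<D$, $\operatorname{Re}B>0$. The estimate holds there, uniformly in $C_2/C_1\ge K^4$.*

*Proof.* Put $\ell=\ln K$, $\eta=\ell^2/K^2$, $\alpha=C_2/C_1$ and $r=K/\sqrt\alpha\le1/K$. Use the variables $(x,x_2,x_3)=(v_1,v_2,R_1i)/E$ and the time unit $rR_1C_2$. For $x>-1$,

$$\dot x=r\alpha x_2-mx-I,\qquad \dot x_2=r(x-x_2+x_3),\qquad \dot x_3=-r\beta x_2-\gamma x_3,$$

where $I=\Gamma\max(x-1,0)$ and

$$m=r\alpha(1+R_1G_a),\quad \Gamma=r\alpha R_1(G_b-G_a),\quad \beta=\frac{R_1^2C_2}{L},\quad\gamma=\frac{rR_1R_2C_2}{L}.$$

Thus $R_1|G_a|=1-rm/K^2$, and (5) gives $r^2\beta=(K^2+1)(1-rm/K^2)^2$. The characteristic polynomial $z^3+\chi_2z^2+\chi_1z+\chi_0$ of the inner zone $|x|<1$ has

$$\chi_2=r+m+\gamma,\qquad\chi_1=\Theta+m(r+\gamma),\qquad\chi_0=K^2(m-\gamma)+m\Theta,$$

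where $\Theta=r^2\beta+r\gamma-K^2=1+O(r|m|+r|\gamma|)$ for $|m|,|\gamma|\le1$.

Choose $\Omega_0\in[D+1,D+1+2\pi]$ with $K+\Omega_0\equiv-\pi/2\pmod{2\pi}$. Define $(\Omega,B)$ by

$$\chi_2=\frac{2(2\ell-\ln B)}K,\qquad\chi_0=-\frac{2(\Omega+\Omega_0)}{K^2}.$$

To invert this definition, write $m+\gamma=\chi_2-r$ and $m-\gamma=K^{-2}(\chi_0-m\Theta)$. A contraction on $|m|,|\gamma|\le1$ gives a holomorphic solution, with both $m$ and $\gamma$ equal to $(\chi_2-r)/2+O(\ell/K^3)$. Hence $(\Omega,B)$ are coordinates, and their real values give $R_1,R_2>0$.

It follows that $|\Gamma|\ge cK^3$, $\arg\Gamma=o(1)$ and $\chi_1=1+O(\eta)$. The inner eigenvalues $\lambda$ and $-\rho\pm i\omega$ satisfy

$$
\lambda=\frac{2(\Omega+\Omega_0)}{K^2}[1+O(\eta)],\quad
\rho=\frac{2\ell-\ln B}K+O(K^{-2}),\quad\omega=1+O(\eta). \tag{7}
$$

Let $p$ and $q$ be the first and second derivatives of $x$ along the inner linear field. Then $(x,p,q)$ are linear coordinates, and the Cayley–Hamilton theorem gives

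$$\dot x=p-I,\qquad\dot p=q+mI,\qquad\dot q=-\chi_2q-\chi_1p-\chi_0x-(K^2+m^2)I.$$

On $x=1$ define $(\phi,y)$ by

$$p=\lambda\left[1+\frac{\phi-\Omega}K\right],\qquad q=\lambda y. \tag{8}$$

For complex data we continue the flow of each zone analytically.

*Passage through $x>1$.* Set $\tau=Kt$, $(\tilde I,\tilde p,\tilde q)=(I,p,q/K)/\lambda$ and $g=\Gamma/K$, so that $|g|\ge cK^2$. The equations become

$$\tilde I'=g(\tilde p-\tilde I),\qquad\tilde p'=\tilde q+\cdots,\qquad\tilde q'=-\tilde I+\cdots,$$

where the dots are affine functions with coefficients $O(\eta)$. Initially $\tilde I=0$, $\tilde p=p_0:=1+(\phi-\Omega)/K$ and $\tilde q=y/K$. Along rays in the sector $|\tau|\le2$, $|\arg\tau|\le1/2$, we have

$$\tilde I(\tau)=g\int_0^\tau e^{-g(\tau-u)}\tilde p(u)\,du. \tag{9}$$

So $|\tilde I|\le C\sup|\tilde p|$, and Gronwall's inequality bounds the solution. Integration by parts gives $\tilde I=\tilde p-p_0e^{-g\tau}+O(1/g)$. The exponential term has integral $O(1/g)$. Variation of constants therefore yields

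$$\tilde p=p_0\cos\tau+\frac yK\sin\tau+O(\eta),\qquad\tilde q=-p_0\sin\tau+\frac yK\cos\tau+O(\eta).$$

By Rouché's theorem, $\tilde I$ has exactly one zero in $|\tau-\pi/2|\le0.4$. It is simple and equals $\pi/2+O(1/K)$. At this zero,

$$p=O(\lambda\eta),\qquad q=-\lambda K[p_0+O(\eta)]. \tag{10}$$

For real data, (9) shows that $\tilde I>0$ on $(0,1.2]$. The zero is thus the first exit, and $p<0$ there.

*Passage through $x<1$.* Restart time at the exit. Then

$$x=(1-A)e^{\lambda t}+e^{-\rho t}(A\cos\omega t+A'\sin\omega t), \tag{11}$$

and (7) and (10) give

$$
A=\frac{\lambda^2+2\lambda\rho-2\rho p-q}{(\lambda+\rho)^2+\omega^2}=\lambda[K+\phi-\Omega+O(K\eta)],
$$

$$
A'=\frac{p-\lambda(1-A)+\rho A}\omega=O(\lambda\ell).
$$

Let $t-K$ range over a bounded complex set. Then $e^{-\rho t}=BK^{-2}[1+O(\ell/K)]$, so the oscillating term in (11) is $O(\lambda/K)$. Expand $\ln(1-A)$ to second order and use $A^2/(2\lambda)=\Omega+\Omega_0+O(1/K)$. The result is

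$$(x-1)/\lambda=t-K-\Omega_0-\phi+O(K\eta).$$

There is therefore a simple zero $t_*=K+\Omega_0+\phi+O(K\eta)$, at which $\sin\omega t_*=-\cos\phi+O(K\eta)$. Differentiating (11) at $t_*$ gives

$$p=\lambda\left[1+\frac{B\cos\phi+O(K\eta)}K\right],\qquad q=O(\lambda/K).$$

By (8), this is (6).

It remains to check that a real orbit stays in the inner zone until $t_*$. We have $x=1+O(1/K)>-1$. On $(0,1]$ we have $x<1$, because $\dot x(0)<0$ and $\ddot x=-A[\cos t+o(1)]<0$.

On $[1,t_*-1]$, the difference $x-1$ is bounded above by the convex function

$$(1-A)e^{\lambda t}-1+\sqrt{A^2+A'^2}\,e^{-\rho t}.$$

Its values at the endpoints are $-2\lambda\ell[1+o(1)]$ and $-\lambda[1+o(1)]$, so it is negative throughout. Finally, $\dot x=\lambda[1+o(1)]>0$ on $[t_*-1,t_*]$. ∎

Each return takes a time $K+O(1)$. For a fixed circuit, the duration of a cycle is therefore comparable to $P$.

Any single period can now be found in the limit map.

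**Lemma 2.** *For every $P\ge2$ and $\delta>0$, the family $(f,0)$ with $f(\phi)=\Omega+B\cos\phi$ has a $\delta$-CPW of period $P$.*

*Proof.* Write $B=2\pi k+B'$, with $k$ a large integer and $\Omega,B'$ bounded. On bounded complex sets, the inverse branch $h(\phi)=\arccos[(\phi-\Omega)/B]$ satisfies $h=\pi/2+O(1/k)$ and $h'=-B^{-1}[1+O(k^{-2})]$.

Take the critical points $c_2=-2\pi k$ and $c_1=\pi$, except that $c_1=(2k+1)\pi$ when $P=2$. The map $f^{P-2}$ sends $2\pi k+h^{P-2}(\pi)$ to $c_1$. The functions

$$\sigma_1=\Omega-B',\qquad\sigma=\Omega+B'-h^{P-2}(\pi)$$

are coordinates on a neighborhood of fixed size of their common zero. With $\xi_i=\phi-c_i$, the maps $f$ and $f^{P-1}$ read

$$\xi_2=\sigma_1+B(1-\cos\xi_1),\qquad\xi_1=(-B)^{P-2}[\sigma-B(1-\cos\xi_2)]\,[1+O(k^{-2})].$$

The second formula holds while its right side is bounded.

Apply (3) with $A_1=\pi k$, $A_2=(-2\pi k)^{P-1}/2$ and $\sigma_2=(-2\pi k)^{P-2}\sigma$, and take $U=V=y$. Both $\theta_i$ are $O(1/k)$, so the errors in (1) are $O(1/k)$ on any fixed polydisc. The intermediate images lie near $\pi/2$ modulo $2\pi$, away from $c_1$. ∎

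Lemma 2 alone gives only finitely many periods in any one circuit. The remaining periods come with characteristic (i), which we prove with a power law in place of the exponential one.

**Theorem 2.** *For every small $\delta>0$ there is $\epsilon>0$ such that every $\epsilon$-CPW of period $P$ is accompanied by $\delta$-CPWs of periods $nP$, for all large $n$. They have size $n^{-3}\times1$ and accumulate on a saddle-node curve of the period-$P$ orbit.*

Both theorems follow from one construction. Let $f$ be a real-analytic two-parameter family of maps of the line. Assume the following at some parameter value.

- **(H1)** There are consecutive quadratic critical points $c_2<c_1<c_3$, with $c_1$ a minimum, $f(c_1)=c_2$ and $f(c_2)=f(c_3)$. The Schwarzian derivative is negative on $[c_2,c_3]$.
- **(H2)** There is exactly one fixed point $s$ in $[c_1,c_3]$. It has $f'(s)=1$ and $f''(s)<0$, and the gradient of $f$ at $s$ with respect to the parameters is nonzero.
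- **(H3)** With the critical points continued in the parameters, $\nu=f(c_1)-c_2$ has nonzero derivative along the saddle-node curve.

**Proposition.** *Fix a complex neighborhood of $[c_2,c_3]\times\{0\}$ and of this parameter value. For every small $\delta>0$ there are $\epsilon>0$ and $P_0$ such that each real-analytic family $F$, holomorphic and within $\epsilon$ of $(f,0)$ on this neighborhood, has $\delta$-CPWs of all periods $P\ge P_0$. They have size $P^{-3}\times1$ and lie at a distance of order $P^{-2}$ from the saddle-node curve of $F$.*

*Proof.* The orbit we construct goes from $c_1$ to $c_2$, passes slowly by $s$, spends a fixed time near a repelling fixed point, and returns to $c_1$.

*The itinerary.* By (H2), $f(x)<x$ on $[c_1,c_3]\setminus\{s\}$. Hence $f$ maps $[c_2,c_3]$ into itself, and the orbit of $f(c_2)=f(c_3)\in(s,c_3)$ decreases to $s$.

Singer's theorem [18] states that, for an interval map with negative Schwarzian derivative, every cycle with multiplier of modulus at most one attracts a critical point or an endpoint. Here all these points tend to $s$, so every other cycle is hyperbolic and repelling.

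Let $h:[c_2,c_1]\to[c_2,c_1]$ be the decreasing inverse branch of $f$. The increasing map $h^2$ has only interior fixed points, each with derivative less than one. It therefore has just one, $c_\infty$, and $h^k(c_1)\to c_\infty$. Under the increasing inverse branch, $c_\infty$ has a backward orbit that increases to $s$. None of these preimages is critical.

*A normal form near $s$.* Write $F=(F_1,F_2)$ in coordinates $(x,y)$ with $s$ at $x=0$. Solve $y=F_2(x,y)$ for $y=\psi_0(x)=O(\epsilon)$, and replace $y$ by $y-\psi_0(x)$. Then

$$F(x,0)=\big(x+g,\ \psi_0(x)-\psi_0(x+g)\big),\qquad g=f(x)-x+O(\epsilon).$$

By Weierstrass preparation and a translation of $x$, we have $g=uw$, where $w=x^2+\mu$ and $u$ does not vanish. Thus

$$F(x,y)=(x+uw+e_1y,\ e_2w+e_3y)$$

with holomorphic $e_i=O(\epsilon)$. Near $x=0$ the equation

$$e_2+e_3\psi=\psi\,[1+2x(u+e_1\psi)],$$

with coefficients taken at $y=0$, has a solution $\psi(x)=O(\epsilon)$. Replacing $y$ by $y-w\psi(x)$ makes $F_2(x,0)$ divisible by $w^2$. A linear scaling of $x$, with the matching scaling of $\mu$, then gives

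$$\bar x=x+w[1+\kappa x+O(x^2)]+O(y),\qquad\bar y=O(\epsilon|y|+|w|^2), \tag{12}$$

where $\kappa$ is a bounded function of the parameters.

All these changes are real and holomorphic on neighborhoods independent of $F$. They differ by $O(\epsilon)$ from the changes for $(f,0)$. By (H2) and (H3), $(\mu,\nu)$ are parameter coordinates, and $\mu=0$ is the saddle-node curve of $F$. Orbits now arrive from $x<0$ and leave through $x>0$.

*The slow passage.* Let $M$ be large and $n\ge M^2$. Put

$$N=n+2M+\tau,\qquad\mu=\frac{\pi^2}{N^2},\qquad x_0=-\frac1{M+z}.$$

We claim that for complex $|z|<3$, $|\tau|<5$, $|y_0|<M^{-4}$ and small $|\nu|$, the first $n$ iterates remain in the domain of (12), and

$$x_n=\frac1{M+\bar z},\qquad\bar z=\tau-z+O(1/M), \tag{13}$$

uniformly in $n$ and $F$. The constants in this step are independent of $M$.

Write $x=-(\pi/N)\cot(\pi\zeta/N)$. Then

$$\frac{dx}{d\zeta}=w=\frac{\mu}{\sin^2(\pi\zeta/N)},\qquad\frac{d\ln w}{d\zeta}=2x,$$

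and $\zeta_0=M+z+O(1/M)$. Let $d_j=M+\min(j,n-j)$. On the disc $|\zeta-M-j|\le d_j/4$ we have $x=O(1/d_j)$ and $|w|\asymp d_j^{-2}$. The sine has positive real part on all these discs, which fixes a common branch of $\ln w$.

We show by induction that

$$|\zeta_j-M-j|\le d_j/8,\qquad|y_j|\le Cd_j^{-4}.$$

The bound on $y$ propagates by (12) when $\epsilon$ is small. For $|\Delta|\le2$, Taylor's formula gives

$$x(\zeta_j+\Delta)=x_j+w_j\Delta+x_jw_j\Delta^2+O(w_jd_j^{-2}).$$

Comparing this with (12) and applying Rouché's theorem, we obtain

$$\zeta_{j+1}-\zeta_j=1+(\kappa-1)x_j+O(d_j^{-2}),\qquad\ln\frac{w_{j+1}}{w_j}=2x_j+O(d_j^{-2}).$$

Since $\sum d_j^{-2}=O(1/M)$, summation gives

$$\zeta_{j+1}=\zeta_0+j+1+\frac{\kappa-1}2\ln\frac{w_{j+1}}{w_0}+O(1/M). \tag{14}$$

Hence $|\zeta_{j+1}-M-j-1|\le C+C\ln(d_{j+1}/M)$. For large $M$ this is at most $d_{j+1}/8$, which closes the induction.

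At the last step $d_n=M$, so both $\zeta_0$ and $N-\zeta_n$ equal $M+O(1)$. Therefore $\ln(w_n/w_0)=O(1/M)$, and (14) gives $N-\zeta_n=M+\tau-z+O(1/M)$. Since $1/x_n=N-\zeta_n+O(M^3/n^2)$, this proves (13).

*The rescaling.* Let $f_\nu$ be the map with coordinate $\nu$ on the saddle-node curve of $f$. Near $s$, each iterate of $f_0$ changes $1/x$ by $-1+O(x)$. For large $M$, some iterate $f_0^{j_1}(c_2)$ therefore has $|z|\le1$. Likewise, some point on the backward orbit of $c_\infty$, say $j_2$ steps before it, has $|\bar z|\le1$. Fix $M$, $j_1$ and $j_2$.

Let $T$ be the map $x_0\mapsto x_n$ with $y_0=0$, read as a map of the line through the coordinate $x$ of $f_\nu$. Write

$$f_\nu^{j_2}\circ T\circ f_\nu^{j_1}(c_2+\xi_2)=H(\tau,\nu)+\xi_2^2\,u_2(\xi_2,\tau,\nu).$$

By (13), there is a real $\tau_0$ with $|\tau_0|<3$ and $H(\tau_0,0)=c_\infty$. By (13) and Cauchy's estimates, $H$ and $u_2$ are bounded on a complex neighborhood of $(0,\tau_0,0)$ of fixed size, and $\partial_\tau H$ and $u_2$ are bounded away from zero there. These bounds are uniform in $n$ and $F$.

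Continue $c^{(k)}=h^k(c_1)$ in $\nu$. Koenigs linearization at the repelling fixed point $c_\infty(\nu)$ shows that $c^{(k)}\to c_\infty$ uniformly for small $\nu$. It also gives

$$f_\nu^k(c^{(k)}+v)-c_1=\Lambda_kv\,[1+O(|\Lambda_kv|+k|\nu|)],\qquad|\Lambda_k|\asymp|f_0'(c_\infty)|^k, \tag{15}$$

as long as the error term is small.

For large $k$, the functions $\sigma=H-c^{(k)}$ and $\nu$ have a common real zero. On a neighborhood of it of fixed size, $(\tau,\nu)\mapsto(\sigma,\nu)$ is uniformly bi-Lipschitz. In coordinates centered at the critical points, the transitions $c_1\to c_2$ and $c_2\to c_1$ are

$$\xi_2=\nu+\xi_1^2u_1(\xi_1,\nu),\qquad\xi_1=\Lambda_k(\sigma+\xi_2^2u_2)\,[1+\cdots],$$

where $u_1(0,0)\neq0$ and the dots are the error in (15).

Apply (3) with $\sigma_1=\nu$, $\sigma_2=\Lambda_k\sigma$, $A_1=u_1$ and $A_2=\Lambda_ku_2$, the $u_i$ being evaluated at $\xi_i=\sigma=\nu=0$. Then $|\theta_1|\asymp|\Lambda_k|^{-1/3}$ and $|\theta_2|\asymp|\Lambda_k|^{-2/3}$. The errors in (1) are $O(k|\Lambda_k|^{-1/3})$. Fix $k$, independently of $n$ and $F$, so that they are below $\delta/2$.

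The true transitions are $F$ and $F^{P-1}$, where

$$P=1+j_1+n+j_2+k.$$

They differ from the transitions just treated by $O(\epsilon+n^{-2})$. Indeed, the number of iterates outside the slow passage is now fixed, and $F=(f_\nu,0)+O(\epsilon+n^{-2})$. The passage is entered with $y_0=O(\epsilon)$, which changes $\bar z$ by $O(\epsilon)$ by Cauchy's estimate. The second components of both transitions are $O(\epsilon)$.

Take $U$ and $V$ to be a fixed multiple of the original $y$. Then (1) holds for all small $\epsilon$ and all $n\ge n_0$, with $n_0$ independent of $F$. The second square and the intermediate images stay away from $c_1$. So there is a $\delta$-CPW of every period $P\ge P_0$.

Finally, $(a,b)\mapsto(\tau,\nu)$ is bi-Lipschitz uniformly in $n$, while

$$\mu=\frac{\pi^2}{(n+2M+\tau)^2}\sim\frac{\pi^2}{P^2},\qquad\frac{d\mu}{d\tau}\sim-\frac{2\pi^2}{P^3}.$$

This gives the stated position and size in the chart $(\mu,\nu)$. ∎

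*Proof of Theorem 1.* For $f=\Omega+B\cos\phi$ take $(c_2,c_1,c_3)=(-2\pi,-\pi,0)$. The Schwarzian derivative is $-1-\frac32\cot^2\phi<0$. A saddle-node at $s\in(-\pi/2,0)$ occurs for $B=-1/\sin s$ and $\Omega=s-B\cos s$. There $f''(s)<0$ and $\partial_\Omega f=1$. Along this curve,

$$\nu=2\pi+s+\cot\frac s2,\qquad\frac{d\nu}{ds}=1-\frac1{2\sin^2(s/2)}<0.$$

Since $\nu>0$ at $s=-\pi/2$ and $\nu\to-\infty$ as $s\to0^-$, the function $\nu$ has a simple zero.

On $[c_1,c_3]$ the derivative $f'$ is strictly concave and vanishes at both ends. So $f(\phi)-\phi$, which is negative at $c_1$, first decreases, then increases to its zero at $s$, and then decreases. Thus $s$ is the only fixed point there, and (H1)–(H3) hold.

The Proposition now supplies $\epsilon$ and $P_0$. Lemma 2 supplies a $\delta/2$-CPW of $(f,0)$ for each $2\le P<P_0$. These involve finitely many iterates on bounded sets, so they persist as $\delta$-CPWs under small holomorphic perturbations. Choose $D$ so that Lemma 1 covers all the sets involved. Then choose $K_0$ so that the error in (6) is small enough. ∎

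*Proof of Theorem 2.* On the region needed below, the first return map of an $\epsilon$-CPW is within $O(\epsilon)$ of $(f,0)$, where $f(X)=b-(a-X^2)^2$. As a composition of quadratic maps, $f$ has negative Schwarzian derivative. Take $(c_2,c_1,c_3)=(-\sqrt a,0,\sqrt a)$.

A saddle-node at $s\in[1,3/2]$ occurs for

$$a=s^2+\frac1{4s},\qquad b=s+\frac1{16s^2}.$$

There $f''(s)=1/s-8s^2<0$, $\partial_bf=1$ and $\nu=s/2-s^4+\sqrt a$. This function is positive at $s=1$ and negative at $s=3/2$. Its derivative is negative, since $d\sqrt a/ds<1$.

The derivative $f'$ is again strictly concave on $[c_1,c_3]$. Hence (H1)–(H3) hold at the zero of $\nu$. The whole configuration has $|X|,|Y|,|a|,|b|<3$, so it lies inside the domain of (1), and the Proposition applies. ∎

These results change the estimate of the resolution needed to detect a CPW. Under an exponential law, a resistor step $\Delta R$ resolves only periods of order $\ln(1/\Delta R)$. For a circuit in Theorem 1, every square grid of step $\Delta R$ meets the body of period $P$ for all

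$$2\le P\le c\,(\Delta R)^{-1/3}.$$

The tolerance to noise also follows a power law. Suppose that each return is displaced by an arbitrary vector. In the slow passage, treat the displacements as further complex variables of modulus less than $n^{-3}/M$. They add $O(n^{-3}/M)$ to the bound on $y_j$ and $O(d_j^2n^{-3}/M)$ to each increment of $\zeta$. The latter terms sum to $O(1/M)$, so (13) still holds.

By the Schwarz lemma, displacements of size at most $cP^{-3}$ then change $\bar z$ by $O(cM)$. For small $c$, the errors in (1) stay below $2\delta$ on every round. When $|a|,|b|\le1/8$, the rectangle $|X|\le1/4$, $|U|\le1$ consequently remains trapping. Its size in the section is bounded below independently of $P$.

Characteristics (ii) and (iii) hold in every $\delta$-CPW with $\delta$ small. Define the critical curves $S_{V1}$ and $S_{V2}$ by the cycles for which $\partial Y/\partial X=0$ in the first line of (1), and $\partial X/\partial Y=0$ in the second line, respectively. These cycles form arcs $C^1$-close to $X=0$ and to $Y=0$, and their multipliers are $O(\delta)$.

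By (2), the critical curves are $C^1$-close to the arcs $b=a^2$, $|a|\le3/2$, and $a=b^2$, $|b|\le3/2$. They therefore cross exactly twice, both times transversally, near $(0,0)$ and near $(1,1)$. This is (ii).

As in the double parabola map itself, the two crossings differ in kind. At the first, one cycle passes through both folds. At the second there are two distinct stable cycles of period $P$, near $(X,Y)=(0,1)$ and $(1,0)$. They coexist on an open set of parameters, which is (iii).

We have not computed $K_0$ or the constants in the size law, which depend on the circuit. The circuit of [5] has $L\approx R_1^2C_1$, as ours do, but its ratio $C_2/C_1\approx12$ is not claimed to be covered. Our results also do not dispute the exponential laws for typical windows [6] or for homoclinic cascades [7]. They show that a high period alone does not make a CPW exponentially small.
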